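\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\pib}{\overline\pi}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}

\title{The threshold theorem for SIS household epidemics\\ with arbitrary infectious periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the SIS epidemic in a population of households when the infectious period has an arbitrary law with finite mean. This process is not monotone: an additional infection can reduce the expected number of later cases. We prove that the household reproduction number $R_\ast$ is nevertheless a global threshold. The limiting McKean--Vlasov process dies out if $R_\ast\le1$, however high the initial prevalence, and is uniformly persistent if $R_\ast>1$. For bounded households and periods with bounded mean residual life, the endemic equilibrium is globally attracting just above the threshold. Under the same conditions, the extinction time of $N$ households is $O(\log N)$ below the threshold, $O(\sqrt N)$ at the threshold, and exponentially large above it. The main tool is an exact identity: in any state of a household, the expected effect of one more infection equals its effect on a healthy household times the mean of a random sign.
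\end{abstract}

\section{Introduction}

This paper determines when an SIS epidemic can persist in a population of households, without assuming that infectious periods are exponential. In an SIS epidemic, an individual is either susceptible or infectious, and recovery gives no immunity. In the household model, each infective makes contacts at rate $\lambda_L$ within its household and at rate $\lambda_G$ in the whole population. The reproduction number $R_\ast$ is the mean number of global contacts made during the outbreak that one global contact starts in a healthy household.

For exponential periods the theory is well developed. It goes back to Ball \cite{Ball} and Neal \cite{Neal}; see Britton and Neal \cite{BN} for the extinction time. Forien and Pardoux \cite{FP} described the limit of many households as a McKean--Vlasov process. They proved that it dies out if $R_\ast\le1$ and converges to a unique endemic law if $R_\ast>1$. Their proof writes the infected set as a union of local outbreaks, one for each global contact, which gives monotonicity and concavity.

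Real infectious periods are far from exponential, and a theory of endemic household models is one of the challenges listed in \cite{Seven}. For general periods, Neal \cite{Neal} obtained a law of large numbers and a central limit theorem, and showed that an endemic equilibrium exists exactly when $R_\ast>1$. His stability result concerns the Markov case; see the account in \cite[Section 3.3]{BBN}. Ball, Britton and Neal \cite{BBN}, using Zachary's theorem \cite{Z}, showed that $R_\ast$ and the equilibrium are \emph{insensitive}: they depend on the period only through its mean. These results describe invasion and equilibria. They do not exclude that a large epidemic with $R_\ast\le1$ sustains itself in waves.

The obstacle is that the union representation of \cite{FP} is lost. An early infection blocks a later one, and so may cause an earlier recovery. This is also the main difficulty for the contact process with fixed infectious periods \cite{GLM}. Even without households, where the model is a scalar integral equation, global stability needs a separate argument; see Nakata and R\"ost \cite{NR}. With households, monotonicity fails in expectation as well as pathwise (Remark \ref{rem:example}).

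We replace monotonicity by an identity. Let $D(x)$ be the expected number of additional cases caused by infecting one more member of an isolated household in state $x$. We prove that
\[
D(x)=D(0)\,\E_x[\text{a random sign}],
\]
where $0$ is the healthy state. Hence $|D(x)|\le D(0)$. To obtain this, we differentiate the expected future infectious time with respect to the recovery times, in the spirit of perturbation analysis \cite{Gl}. We then write these derivatives as sums over pairs of individuals. Once both members of a pair are susceptible they are exchangeable, and the pair makes no further contribution.

The identity turns the expected future infectious time into a Lyapunov function. This gives extinction for $R_\ast\le1$ and every law of the period. It also gives upper bounds on the endemic level and on extinction times, and global convergence just above the threshold. A discounted version of the same function gives persistence for all $R_\ast>1$. We do not prove convergence to equilibrium for all $R_\ast>1$; that question remains open.

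Section \ref{sec:model} defines the model and Section \ref{sec:results} states the results. Section \ref{sec:isolated} proves the identity. Section \ref{sec:chaos} treats the mean-field limit, Section \ref{sec:large} its large time behaviour, and Section \ref{sec:finite} finite populations.

\section{Definition of the model}\label{sec:model}

Let $F$ be a law on $(0,\infty)$ and let $T$ denote a variable with law $F$. We choose the unit of time so that $\E[T]=1$. Fix $\lambda_L,\lambda_G>0$, and set $\Lambda=\lambda_L+\lambda_G$, $a_n=\lambda_L/(n-1)$ for $n\ge2$, and $a_1=0$.

The state of a household of size $n$ is a vector $x\in[0,\infty)^n$. Here $x_j$ is the remaining infectious period of individual $j$, and $x_j=0$ means that $j$ is susceptible. We write $e_j$ for the coordinate vectors and
\[
k(x)=\#\{j:x_j>0\},\qquad |x|=\sum_jx_j,\qquad \theta_sx=((x_j-s)^+)_j .
\]
For a process $x(t)$ we write $X(t)=k(x(t))$.

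Each individual carries a local and a global Poisson process of points $(t,z,r)\in\R_+\times[0,1]\times(0,\infty)$. Their intensities are $\lambda_L\,dt\,dz\,F(dr)$ and $\lambda_G\,dt\,dz\,F(dr)$. All these processes are independent of each other and of the initial state.

\begin{definition}[Forced household]
Let $f$ be a predictable $[0,1]$-valued process. The household \emph{forced by $f$} is the right-continuous process that follows the flow $\theta$, with the following jumps. At a point $(t,z,r)$ of a susceptible individual $j$, the coordinate $x_j$ jumps to $r$ if the point is local and $\lambda_Lz<a_nX(t^-)$, or if it is global and $z<f(t)$. The household is \emph{isolated} if $f=0$.
\end{definition}

Thus each susceptible is infected at rate $a_nX(t^-)+\lambda_Gf(t)$, and contacts with infectives have no effect.

\begin{definition}[Finite system and non-linear process]
The system of $N$ households, of sizes $n_1,\dots,n_N$, is obtained by forcing each household by $I(t^-)/P$. Here $I(t)$ is the total number of infectives and $P=\sum_Hn_H$.

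Let $\nu$ be a random size with law $\pi$, mean $\pib$ and $\E[\nu^2]<\infty$. Given a law for $(\nu,x(0))$, the \emph{non-linear process} is a household of size $\nu$ forced by its own prevalence
\[
i(t)=\E[X(t)]/\pib .
\]
\end{definition}

For exponential $F$ this is the model of \cite{FP}. For the isolated household define
\[
V(x)=\E_x\int_0^\infty X(t)\,dt,\qquad D(x)=\E[V(x+Te_l)]-V(x),
\]
where $l$ is any susceptible of $x$. We put $D(x)=0$ if there is none. With $S_n=D(0)\ge1$ for size $n$, and $\pi^+(n)=n\pi(n)/\pib$, the reproduction number is
\[
R_\ast=\lambda_G\sum_{n\ge1}\pi^+(n)S_n\in(0,\infty].
\]

We use three known facts.
\begin{enumerate}
\item[(K1)] For every $F$, $S_n=\sum_{k=1}^n\frac{(n-1)!}{(n-k)!}a_n^{k-1}$ \cite[Section 3.3]{BBN}.
\item[(K2)] Under a constant forcing $p>0$, the stationary law of $X$ is, for every $F$, that of the birth and death chain with birth rates $(n-k)(a_nk+\lambda_Gp)$ and death rates $k$ (\cite[Theorem 1]{Z}, \cite[Section 2]{BBN}). We denote its mean by $m_n(p)$.
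\item[(K3)] If $R_\ast>1$, the equation $\sum_n\pi(n)m_n(p)=\pib p$ has exactly one solution $p=i_\ast$ in $(0,1]$ \cite[Section 7]{FP}.
\end{enumerate}

\section{Main results}\label{sec:results}

\paragraph{The effect of one more infection.}
Call a state \emph{generic} if its positive coordinates are distinct. Start an isolated household from a generic state with at least one susceptible, and define a sign $\Sigma$ as follows. Choose an infective $j$ uniformly at random, and choose a susceptible $l$. Wait until $j$ and $l$ are both susceptible. Record $+1$ if this happens through a recovery of $j$, and $-1$ if it happens through a recovery of $l$. Repeat with a new pair until the household is healthy. Let $\Sigma$ be the product of the recorded signs, the empty product being $1$.

\begin{theorem}[Sign representation]\label{thm:sign}
For every $n$, $\lambda_L$ and $F$, and every generic $x$ with at least one susceptible,
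\[
D(x)=S_n\,\E_x[\Sigma].
\]
For every state $x$ we have $|D(x)|\le S_n$ and $|x|\le V(x)\le(1+\lambda_LS_n)|x|$.
\end{theorem}

\begin{remark}\label{rem:example}
Take $n=2$, $T\equiv1$ and $r\in[0,1]$, and write $V(r),D(r)$ for the values at $(r,0)$. Then $D(r)=2r+V(1-r)-V(r)$, and $V'=1+\lambda_LD$ by \eqref{eq:back} below. Hence $D(r)=1+\lambda_L\int_r^{1-r}D$. This gives $D(r)+D(1-r)=2$, and then
\[
D(r)=1+\lambda_L(1-2r).
\]
So $D$ can be negative, and $D(1)/S_2\to-1$ as $\lambda_L\to\infty$. Both sides of the bound $|D|\le S_n$ are sharp.
\end{remark}

\paragraph{Propagation of chaos.}
The next result is standard (compare \cite{Neal,FP,Sz}). We include it to connect the two models.

\begin{theorem}\label{thm:chaos}
The non-linear process exists and is unique. Suppose that the sizes and initial states of the $N$ households are i.i.d.\ copies of $(\nu,x(0))$. Then, for fixed $q$ and $t$, the first $q$ households coincide on $[0,t]$ with $q$ independent non-linear processes, with probability tending to $1$ as $N\to\infty$.
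\end{theorem}

\paragraph{Large time behaviour of the non-linear process.}
We use the following condition on the initial remaining periods.
\begin{itemize}
\item[(A)] $\E[\,|x(0)|\mid\nu]\le C\nu$ for some constant $C$.
\end{itemize}

\begin{theorem}[Threshold theorem]\label{thm:threshold}
Let $F$ be any law on $(0,\infty)$ with mean $1$.
\begin{enumerate}
\item[(i)] If $R_\ast\le1$ and (A) holds, then $i(t)\to0$. Moreover
\[
\int_0^\infty\big[(1-R_\ast)i(t)+\lambda_Gi(t)^2\big]dt\le\E[V(x(0))]/\pib<\infty .
\]
\item[(ii)] If $R_\ast>1$, there is $c>0$, depending only on $\pi,F,\lambda_L,\lambda_G$, such that
\[
\liminf_{t\to\infty}i(t)\ge c\qquad\text{whenever }0<i(0)<1.
\]
There is exactly one stationary law with positive prevalence, and its prevalence is $i_\ast$.
\item[(iii)] If $1<R_\ast<\infty$ and (A) holds, then, with $S_{\min}=\inf\{S_n:\pi(n)>0\}$,
\[
\limsup_{t\to\infty}\frac1t\int_0^ti(s)\,ds\le\frac{R_\ast-1}{\lambda_GS_{\min}} .
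\]
This bound does not depend on $F$. It equals $1-1/R_\ast$ if all households have the same size.
\end{enumerate}
\end{theorem}

The condition $i(0)<1$ cannot be dropped. If everyone starts with the same remaining period, everyone recovers at once.

For finer results we use a second condition.
\begin{itemize}
\item[(B)] Household sizes are at most $\bar n$, and there is $b<\infty$ such that $\E[T-s\mid T>s]\le b$ whenever $\P(T>s)>0$. Each initial infective has an infection age $s\ge0$. Given the sizes, the initial infectives and their ages, the remaining periods are independent, each with the law of $T-s$ given $T>s$.
\end{itemize}
Bounded periods, gamma periods and phase-type periods all satisfy the condition on $F$.

\begin{theorem}[Convergence above the threshold]\label{thm:conv}
Fix $\lambda_L$, and fix $\pi$ and $F$ as in (B), with $\pi(1)<1$. There is $\delta>0$ with the following property. If $\lambda_G$ is such that $1<R_\ast<1+\delta$, then for every initial law satisfying (B) and $0<i(0)<1$, the law of $(\nu,X(t))$ converges exponentially fast to the endemic law given by (K2) and (K3).
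\end{theorem}

\paragraph{Finite populations.}
Let the sizes be deterministic, and let $\ell\ge1$ individuals be infected at time $0$, with independent periods of law $F$. Let $\zeta_N$ be the extinction time, and set $R_N=\lambda_G\sum_Hn_HS_{n_H}/P$.

\begin{theorem}\label{thm:finite}
\begin{enumerate}
\item[(i)] For any $F$ and any sizes, if $R_N<1$, the expected total number of infections is at most $(1-R_N)^{-1}\sum_jS_{n(j)}$. The sum is over the initial infectives, and $n(j)$ is the size of the household of $j$.
\item[(ii)] Under (B), if $R_N\le1$ and $N\ge2$, then
\[
\E[\zeta_N]\le C\min\Big\{\sqrt N,\ \frac{\log N}{1-R_N}\Big\}.
\]
\item[(iii)] For any $F$, if the sizes are at most $\bar n$ and $R_N\ge1+\delta>1$, then
\[
\P(\zeta_N\le e^{cN})\le e^{-c\ell}+Ce^{-cN}\qquad\text{for }1\le\ell\le cN.
\]
\end{enumerate}
The constants $c,C>0$ depend only on $\bar n,F,\lambda_L,\lambda_G$ and $\delta$.
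\end{theorem}

The bound in (i) is the mean total size of the approximating branching process of household outbreaks. The order $\sqrt N$ is that of the critical homogeneous Markov model \cite{DL}.

\section{The isolated household}\label{sec:isolated}

In this section $n$ is fixed and $a=a_n$. We write $\beta(x)=ak(x)(n-k(x))$ for the infection rate, and $Z=\int_0^\infty X(t)\,dt$. Note that $|x(t)|\le Z$ for all $t$.

\subsection{The backward equation}

\begin{lemma}\label{lem:apriori}
Under any forcing, the first time at which a household started from $x$ is healthy has mean at most $e^{n\Lambda}\max_jx_j$. Hence $V(x)\le C|x|$ and $|D(x)|\le C(1+|x|)$.
\end{lemma}

\begin{proof}
Let each Poisson point $(t,z,r)$ of the household cover $[t,t+r)$. The covered set is the busy set of an $M/G/\infty$ queue with arrival rate $n\Lambda$, whose busy periods have mean $(e^{n\Lambda}-1)/(n\Lambda)$. The household is healthy at the first uncovered time after $M=\max_jx_j$. This time exceeds $M$ by at most the total length of the busy periods starting in $[0,M]$, whose mean is at most $M(e^{n\Lambda}-1)$.
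\end{proof}

For $\alpha\ge0$, let $V_\alpha(x)=\E_x\int_0^\infty e^{-\alpha t}X(t)\,dt$. Define $D_\alpha$ from $V_\alpha$ as $D$ was defined from $V$, and put $S_{n,\alpha}=D_\alpha(0)$. Then $S_{n,\alpha}\uparrow S_n$ as $\alpha\downarrow0$. For $\alpha>0$, both $V_\alpha$ and $|D_\alpha|$ are at most $n/\alpha$.

Conditioning on the first infection gives
\[
V_\alpha(\theta_sx)=\int_s^\infty e^{-\int_s^u(\alpha+\beta(\theta_wx))dw}\,\big[k+\beta(V_\alpha+D_\alpha)\big](\theta_ux)\,du .
\]
So $s\mapsto V_\alpha(\theta_sx)$ is absolutely continuous, and
\begin{equation}\label{eq:back}
V_\alpha(x)-V_\alpha(\theta_sx)=\int_0^s\big[k+\beta D_\alpha-\alpha V_\alpha\big](\theta_ux)\,du .
\end{equation}

In a household forced by $f$, infections occur at rate $\beta+\lambda_Gf(n-X)$, and each one changes $V_\alpha$ by $D_\alpha$ on average. Together with \eqref{eq:back}, this shows that
\begin{equation}\label{eq:dynkin}
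V_\alpha(x(t))-\int_0^t\Big[\alpha V_\alpha(x(s))-X(s)+\lambda_Gf(s)(n-X(s))D_\alpha(x(s))\Big]ds
\end{equation}
is a martingale for each fixed initial state. Integrability follows from Lemma \ref{lem:apriori}, since $|x(t)|$ is at most $|x(0)|$ plus the sum of the marks $r$ up to time $t$.

\subsection{Delaying a recovery}

For any state $x$, with $t=x_j$, set
\[
g_j(x)=\E_x\big[a(n-2X(t)-1)\,D(x(t))\big].
\]

\begin{lemma}\label{lem:deriv}
The function $V$ is locally Lipschitz, and its right derivative in $x_j$ is $1+g_j(x)$. If $x$ is generic, then
\begin{equation}\label{eq:sum}
\sum_{j:\,x_j>0}g_j(x)=\beta(x)D(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_j=0$ and $0<s\le1$. Since $\theta_s(y+se_j)=\theta_sy$, equation \eqref{eq:back} gives
\begin{equation}\label{eq:short}
V(y+se_j)-V(y)=\int_0^s\Big[1+(\beta D)\big(\theta_uy+(s-u)e_j\big)-(\beta D)(\theta_uy)\Big]du .
\end{equation}
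The absolute value of this is at most $Cs(1+|y|)$. For general $x$, the processes started from $x$ and from $x+se_j$ have the same infections up to time $t=x_j$. Therefore
\begin{equation}\label{eq:transfer}
V(x+se_j)-V(x)=\E_x\big[V(x(t)+se_j)-V(x(t))\big].
\end{equation}
Here $x_j(t)=0$ almost surely, and $\E_x|x(t)|\le V(x)$. So $V$ is locally Lipschitz. By dominated convergence, $D$ is continuous on each face $\{x_l=0\}$.

Divide \eqref{eq:short} by $s$ and let $s\downarrow0$. With $k=k(y)$, the limit is
\[
1+a\big[(k+1)(n-k-1)-k(n-k)\big]D(y)=1+a(n-2k-1)D(y).
\]
If $k=n-1$, the first $\beta D$ term in \eqref{eq:short} vanishes for small $s$, so no continuity is needed there. Dominated convergence in \eqref{eq:transfer} now gives the right derivative.

Fix a generic $x$. Almost surely, none of its positive coordinates equals $t'$ or $t'+r$ for a Poisson point $(t',z,r)$. A small enough change of these coordinates then preserves the order of all events on a bounded time interval. By dominated convergence, for each infective $j$, the function $g_j$ is continuous on the generic states with the same infectives as $x$. So $V$ is $C^1$ on that relatively open set. Differentiating \eqref{eq:back} at $s=0$ gives $\sum_{j:x_j>0}(1+g_j)=k+\beta D$, which is \eqref{eq:sum}.
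\end{proof}

\subsection{The sign representation}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
The case $n=1$ is trivial, so let $n\ge2$. Infection times have no atoms, so a process started from a generic state stays generic almost surely. Until the last paragraph, all states are generic.

For $j\ne l$ not both susceptible in $x$, let $\sigma_{jl}$ be the first time at which both are susceptible. Let $\epsilon_{jl}=1$ if $j$ recovers at that time, and $\epsilon_{jl}=-1$ if $l$ does. Set
\[
\phi_{jl}(x)=\E_x\big[\epsilon_{jl}D(x(\sigma_{jl}))\big],
\]
and set $\phi_{jl}(x)=0$ if both are susceptible. Then $\phi_{jl}=-\phi_{lj}$. Define
\[
\Delta_j(x)=-a\sum_{l\ne j}\phi_{jl}(x)+
\begin{cases}
g_j(x)&\text{if }x_j>0,\\
-ak(x)D(x)&\text{if }x_j=0.
\end{cases}
\]
We shall show that every $\Delta_j$ vanishes. We have $\Delta_j(0)=0$, and $|\Delta_j(x)|\le C(1+|x|)$ by Lemma \ref{lem:apriori}. By \eqref{eq:sum} and antisymmetry,
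\begin{equation}\label{eq:zero}
\sum_{j=1}^n\Delta_j(x)=0 .
\end{equation}

Let $x\neq0$, and let $\tau$ be the time of the first infection or recovery. We claim that
\begin{equation}\label{eq:harm}
\Delta_j(x)=\E_x[\Delta_j(x(\tau))]\qquad\text{for every }j.
\end{equation}

Suppose first that $j$ is infective, and apply the strong Markov property at $\tau$ to $g_j$ and to each $\phi_{jl}$. Write $y=x(\tau)$ and $k=k(y)$. On $\{\tau<x_j\}$, individual $j$ is still infective. The conditional values are then $g_j(y)$ and $\phi_{jl}(y)$, and they combine to $\Delta_j(y)$.

On $\{\tau=x_j\}$, the conditional value of $g_j$ is $a(n-2k-1)D(y)$. That of $\phi_{jl}$ is $D(y)$ for each of the $n-k-1$ other susceptibles, and $\phi_{jl}(y)$ for each infective $l$. They combine to
\[
a(n-2k-1)D(y)-a(n-k-1)D(y)-a\sum_{l:\,y_l>0}\phi_{jl}(y)=\Delta_j(y).
\]
This proves \eqref{eq:harm} for the infectives of $x$.

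By \eqref{eq:zero}, the differences $\Delta_j(x)-\E_x[\Delta_j(x(\tau))]$ therefore sum to zero over the susceptibles of $x$. Exchanging two susceptibles fixes $x$ and preserves the dynamics, so these differences are all equal. Each is thus zero, and \eqref{eq:harm} is proved.

It follows that $\Delta_j$, read at successive infections and recoveries, is a martingale. It is dominated by the integrable variable $C(1+Z)$, and it equals $0$ after finitely many steps. Hence $\Delta_j(x)=0$. For a susceptible $l$ and $x\ne0$, the equation $\Delta_l(x)=0$ reads
\begin{equation}\label{eq:onestep}
D(x)=\frac1{k(x)}\sum_{j:\,x_j>0}\E_x\big[\epsilon_{jl}D(x(\sigma_{jl}))\big].
\end{equation}

Now iterate \eqref{eq:onestep}. Each stage ends with a recovery, so the healthy state is reached after finitely many stages. Dominated convergence gives $D(x)=D(0)\E_x[\Sigma]$.

By continuity on the faces, $|D|\le S_n$ at all states. Since $|n-2k-1|\le n-1$ for $0\le k\le n-1$, we get $|g_j|\le\lambda_LS_n$. Lemma \ref{lem:deriv} then gives the upper bound on $V$. The lower bound holds because $|x|\le Z$.
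\end{proof}

\section{Existence, uniqueness and propagation of chaos}\label{sec:chaos}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Take two households of size $n$ with the same initial state and Poisson points, forced by $f$ and $f'$. They agree until a global point has its mark $z$ between $f$ and $f'$. So
\begin{equation}\label{eq:couple}
\P(\text{they differ somewhere on }[0,t])\le n\lambda_G\int_0^t\E|f(s)-f'(s)|\,ds .
\end{equation}
For deterministic $f$, let $\Phi f$ be the prevalence of the forced household of size $\nu$. Then
\[
|\Phi f-\Phi f'|(t)\le\lambda_G\frac{\E[\nu^2]}{\pib}\int_0^t|f-f'|(s)\,ds .
\]
Picard iteration gives a unique fixed point $i$.

Let $\tilde x_H$ be household $H$ forced by $i$ instead of $I/P$. These are independent non-linear processes. Let $u_N(t)$ and $r_N(t)$ be the conditional means, given the sizes, of $|I(t)/P-i(t)|$ and $|\sum_H\tilde X_H(t)/P-i(t)|$. By \eqref{eq:couple},
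\[
u_N(t)\le r_N(t)+\lambda_G\frac{\sum_Hn_H^2}{P}\int_0^tu_N(s)\,ds .
\]
By the law of large numbers, the ratio converges almost surely and $\E\int_0^tr_N\to0$. Gronwall's lemma gives $\int_0^tu_N\to0$ in probability. We conclude by applying \eqref{eq:couple} conditionally on the sizes.
\end{proof}

\section{Large time behaviour of the non-linear process}\label{sec:large}

We begin with three elementary facts.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(a)] $i(t)\le e^{\Lambda(t-s)}i(s)$ for $s\le t$.
\item[(b)] For each individual $j$ and $\eta>0$, $\P(0<x_j(t)\le\eta\mid\nu,x(0))\le\Lambda\eta+\mathbf 1_{\{x_j(0)>t\}}$.
\item[(c)] If $0<i(0)<1$, then $i(t)>0$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The infection rate of a household is at most $\lambda_LX+\lambda_G\nu i$. Gronwall's lemma gives (a). For (b), the mean number of points $(s,z,r)$ of $j$ with $s+r\in(t,t+\eta]$ is at most $\Lambda\eta$.

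For (c), note that $i$ is right-continuous, and suppose that it has a first zero $t_1>0$. With positive probability, the first point of an initially susceptible individual is a global point $(s,z,r)$ with $z<i(s)$ and $s<t_1<s+r$. Then $i(t_1)>0$, a contradiction.
\end{proof}

\subsection{Extinction}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i) and (iii)]
Let $v(t)=\E[V(x(t))]/\pib$. Since $R_\ast<\infty$, we have $\E[\nu S_\nu]<\infty$. So $v(0)<\infty$ by (A) and Theorem \ref{thm:sign}, and we may integrate \eqref{eq:dynkin} over the initial law. Thus $v$ is locally absolutely continuous, and
\begin{equation}\label{eq:v}
v'(t)=i(t)\Big(\frac{\lambda_G}{\pib}\E\big[(\nu-X(t))D(x(t))\big]-1\Big).
\end{equation}
By Theorem \ref{thm:sign}, $(\nu-X)D\le\nu S_\nu-S_{\min}X$. Hence
\begin{equation}\label{eq:vup}
v'\le i\,(R_\ast-1-\lambda_GS_{\min}\,i).
\end{equation}
Since $v\ge0$ and $S_{\min}\ge1$, this gives the integral bound in (i). By Lemma \ref{lem:elem}(a),
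\[
i(t)^2\le e^{2\Lambda}\int_{t-1}^ti(s)^2ds\longrightarrow0 .
\]
For (iii), let $A_t=t^{-1}\int_0^ti$. Integrating \eqref{eq:vup} and using Jensen's inequality gives $\lambda_GS_{\min}A_t^2\le(R_\ast-1)A_t+v(0)/t$.
\end{proof}

\subsection{Persistence}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii)]
Choose $n_0$ and $\alpha>0$ such that $\rho=\lambda_G\sum_{n\le n_0}\pi^+(n)S_{n,\alpha}>1$. Set
\[
w(t)=\E[V_\alpha(x(t));\nu\le n_0]/\pib,\qquad i_0(t)=\E[X(t);\nu\le n_0]/\pib\le i(t).
\]
For $n\le n_0$, considering the cases $x=0$ and $x\neq0$ separately, we have
\begin{equation}\label{eq:crude}
(n-k(x))D_\alpha(x)\ge nS_{n,\alpha}-2n_0^2\,k(x)/\alpha .
\end{equation}
With $C_0=2\lambda_Gn_0^2/\alpha$, equation \eqref{eq:dynkin} gives
\[
w'\ge\alpha w+i\,(\rho-1-C_0i_0).
\]
So $w'\ge\alpha w$ whenever $i_0\le\varepsilon:=(\rho-1)/C_0$.

Let $\eta=\varepsilon/(4\Lambda)$, and note that $V_\alpha(x)\ge\eta e^{-\alpha\eta}\,\#\{j:x_j>\eta\}$. By Lemma \ref{lem:elem}(b), for large $t$, the inequality $i_0(t)>\varepsilon$ implies $w(t)\ge w_\ast:=\eta e^{-\alpha\eta}\varepsilon/2$. Thus, for large $t$, we have $w'\ge\alpha w$ whenever $w<w_\ast$.

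Also $w(t)>0$ for large $t$. Indeed, $i>0$ by Lemma \ref{lem:elem}(c), so a member of a household of size at most $n_0$ can be infected globally just before $t$, after its initial period has ended. Therefore $w\ge w_\ast$ eventually. Since $V_\alpha\le n_0k/\alpha$, we get $\liminf i\ge\alpha w_\ast/n_0$.

A stationary solution is a household under a constant forcing $p$. If $p>0$, this household regenerates at its visits to the healthy state. By Lemma \ref{lem:apriori} it reaches that state from everywhere, and its cycles have finite mean. So it has a unique stationary law for each size. The last assertion now follows from (K2) and (K3).
\end{proof}

\subsection{Convergence above the threshold}

Throughout this subsection (B) holds and $\varepsilon=R_\ast-1\in(0,1]$. Then $\lambda_G$ stays in a compact subset of $(0,\infty)$. Unless stated otherwise, the positive constants $c,C,\kappa$ depend only on $\pi,F,\lambda_L$.

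An \emph{age configuration} $\xi$ consists of a size, a set of infectives and their infection ages. It determines a law for the state, as in (B). Let $\G_t$ be generated by the initial age configuration, the coordinates $(s,z)$ of the points with $s\le t$, and the ends of all periods, used or not, that have ended by time $t$. The age configuration $\xi(t)$ is $\G_t$-measurable. Given $\G_t$, the state $x(t)$ has the law determined by $\xi(t)$. In particular
\begin{equation}\label{eq:mrl}
\E[V(x(t))\mid\G_t]\le C\,\E[\,|x(t)|\mid\G_t]\le CX(t).
\end{equation}

\begin{lemma}\label{lem:order}
If $\varepsilon$ is small and $0<i(0)<1$, then $c\varepsilon\le i(t)\le C\varepsilon$ for all large $t$. Also $i_\ast\le C\varepsilon$.
\end{lemma}

\begin{proof}
By \eqref{eq:v}, Theorem \ref{thm:sign} and \eqref{eq:mrl},
\begin{equation}\label{eq:twosided}
i\,(\varepsilon-Ci)\le v'\le i\,(\varepsilon-\lambda_Gi),\qquad v\le Ci .
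\end{equation}
If $v$ exceeds a large multiple of $\varepsilon$, then $v'\le-c\varepsilon^2$. So $v\le C\varepsilon$ eventually.

Lemma \ref{lem:elem}(b), with $\eta=1/(4\Lambda)$, gives $i\le1/4+4\Lambda v+o(1)$. Hence $i\le1/2$ eventually. Choose $\eta_0>0$ with $\P(T>2\eta_0)\ge1/2$. Count the global infections in $(t-\eta_0,t]$ whose period exceeds $2\eta_0$, and use Lemma \ref{lem:elem}(a). For large $t$ this gives
\[
v(t)\ge\frac{\eta_0}2\int_{t-\eta_0}^t\lambda_Gi(s)(1-i(s))\,ds\ge c\,i(t).
\]
So $v$ and $i$ are comparable, and $i\le C\varepsilon$ eventually.

By \eqref{eq:twosided}, $v'\ge c\varepsilon v$ whenever $v$ is below a small multiple of $\varepsilon$. Since $v>0$, the lower bound follows. Finally, $i_\ast$ does not depend on $F$. Theorem \ref{thm:threshold}(iii), applied to the stationary solution with exponential periods, gives $i_\ast\le\varepsilon/\lambda_G$.
\end{proof}

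Write $\E^p$ for expectation under the constant forcing $p$. Let $\xi^+$ be $\xi$ with one more infective, of age $0$, and set
\[
d^p(\xi,u)=\E^p_{\xi^+}[X(u)]-\E^p_\xi[X(u)].
\]
We put $d^p(\xi,u)=0$ if $\xi$ has no susceptible.

\begin{lemma}\label{lem:response}
Uniformly in $p\in[0,1]$ and in $\xi$ of size $n\le\bar n$, with $m_n(0)=0$,
\[
|\E^p_\xi[X(u)]-m_n(p)|+|d^p(\xi,u)|\le Ce^{-\kappa u},\qquad |d^p(\xi,u)-d^0(\xi,u)|\le Cp\,e^{-\kappa u}.
\]
\end{lemma}

\begin{proof}
Run up to four households with the same Poisson points, and include all their initial data in $\G_t$. At time $t$ they have at most $4\bar n$ infectives. Given $\G_t$, Markov's inequality shows that all of these recover within time $8\bar nb$ with probability at least $1/2$. Independently, no point arrives in that time with probability at least $e^{-8\bar n^2b\Lambda}$. Iterating,
\begin{equation}\label{eq:forget}
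\P(\text{the copies are never all healthy together in }[t,t+u]\mid\G_t)\le Ce^{-3\kappa u}.
\end{equation}
Copies with the same forcing agree after they are healthy together. Hence $|\E^p_\xi X(u)-\E^p_{\xi'}X(u)|\le Ce^{-\kappa u}$ for all $\xi,\xi'$ of size $n$. Take $\xi'=\xi^+$ to bound $d^p$. Take $\xi'=\xi(t)$ and let $t\to\infty$ to bound the distance to $m_n(p)$.

For the last bound, use the four copies started from $\xi$ and $\xi^+$ with forcings $p$ and $0$. The two differences at time $u$ are equal unless two events both occur: a global point with $z<p$ arrives in $[0,u]$, and the copies are never all healthy together in $[0,u]$. The point lies in one half of $[0,u]$. Applying \eqref{eq:forget} to the other half bounds the probability by $Cpu\,e^{-3\kappa u/2}\le Cp\,e^{-\kappa u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $p=i_\ast$ and $y(t)=i(t)-p$. Choose $t_0$ so that the bounds of Lemma \ref{lem:order} hold after $t_0$.

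As in \eqref{eq:back}, the function $(s,x)\mapsto\E^p_x[X(t-s)]$ satisfies the backward equation for the forcing $p$. Evaluate it along the non-linear process, whose infection rate differs by $\lambda_Gy(s)(\nu-X(s))$. Conditioning on $\G_s$ gives
\begin{equation}\label{eq:duhamel}
y(t)=y_0(t)+\int_{t_0}^tK_s(t-s)\,y(s)\,ds,\qquad
K_s(u)=\frac{\lambda_G}{\pib}\E\big[(\nu-X(s))\,d^p(\xi(s),u)\big].
\end{equation}
Here $y_0(t)=\E[\E^p_{\xi(t_0)}X(t-t_0)]/\pib-p$. By (K3) and Lemma \ref{lem:response}, $|y_0(t)|\le Ce^{-\kappa(t-t_0)}$ and $|K_s(u)|\le Ce^{-\kappa u}$. We show that $\int_0^\infty|K_s|<1$, uniformly in $s\ge t_0$.

\emph{The integral of $K_s$.} Let $D^p(\xi)=\int_0^\infty d^p(\xi,u)\,du$, and let $0_n$ be the healthy configuration of size $n$. The backward equation at $0_n$ reads
\[
\frac{d}{du}\E^p_{0_n}[X(u)]=\lambda_Gp\,n\,d^p(0_n,u).
\]
So $\lambda_Gp\,nD^p(0_n)=m_n(p)$, and (K3) gives $\lambda_G\E[\nu D^p(0_\nu)]=\pib$. By Theorem \ref{thm:sign}, $D^0(\xi)\le S_n=D^0(0_n)$. Lemma \ref{lem:response} then yields
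\[
D^p(\xi)\le D^p(0_n)+Cp\,\mathbf 1_{\{\xi\ne0_n\}},\qquad D^p(0_n)\ge1-Cp .
\]
For small $\varepsilon$ it follows that
\begin{equation}\label{eq:mass}
\int_0^\infty K_s(u)\,du\le1-\lambda_Gi(s)(1-Cp)\le1-c\varepsilon .
\end{equation}

\emph{The negative part of $K_s$.} Let $K(u)=\sum_n\pi^+(n)d^0(0_n,u)$, which does not depend on $\lambda_G$. It is the mean number of infectives at time $u$ in an isolated outbreak. It is positive for every $u$, because $\pi(1)<1$ and two individuals can reinfect each other for any length of time. By Lemmas \ref{lem:order} and \ref{lem:response},
\[
|K_s(u)-\lambda_GK(u)|\le C(p+i(s))e^{-\kappa u}\le C\varepsilon e^{-\kappa u}.
\]
By dominated convergence, as $\varepsilon\to0$,
\[
\int_0^\infty K_s(u)^-du\le\varepsilon\int_0^\infty\big(Ce^{-\kappa u}-cK(u)/\varepsilon\big)^+du=o(\varepsilon).
\]
This is uniform in $s\ge t_0$ and in the initial law.

Together with \eqref{eq:mass}, this gives $\sup_s\int|K_s|<1$ for all $\varepsilon$ below some $\delta>0$. Fix such an $\varepsilon$. There is $\gamma\in(0,\kappa)$ with $\sup_s\int e^{\gamma u}|K_s(u)|\,du<1$. Multiply \eqref{eq:duhamel} by $e^{\gamma t}$, take absolute values and integrate over $[t_0,t_1]$. Letting $t_1\to\infty$ gives $\int_{t_0}^\infty e^{\gamma t}|y(t)|\,dt<\infty$. Inserting this into \eqref{eq:duhamel} gives $y(t)=O(e^{-\gamma t})$.

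Finally, the derivation of \eqref{eq:duhamel} and the coupling \eqref{eq:forget} apply to any bounded function of $(\nu,X(t))$ in place of $X(t)$. So the law of $(\nu,X(t))$ converges at the same rate.
\end{proof}

\section{Finite populations}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}(i) and (ii)]
Let $\V(t)=\sum_HV(x_H(t))$. By \eqref{eq:dynkin} and Theorem \ref{thm:sign}, its drift is
\begin{equation}\label{eq:drift}
-I+\frac{\lambda_GI}{P}\sum_H(n_H-X_H)D(x_H)\le-(1-R_N)I-\frac{\lambda_GI^2}{P}.
\end{equation}
Hence $(1-R_N)\E\int_0^\infty I\le\E[\V(0)]$. Adding the initial infectives one at a time gives $\E[\V(0)]\le\sum_jS_{n(j)}$. Since periods have mean $1$, $\E\int_0^\infty I$ is the expected number of infections. This proves (i).

For (ii), let $\psi\ge0$ be smooth, increasing and concave. The drift of $\psi(\V)$ is $\psi'(\V)$ times the drift of $\V$, plus a non-positive term for each possible jump. In particular it is non-positive. The bound \eqref{eq:mrl} also holds in the finite system, with $\G_t$ generated by all households. So, for a large constant $C_1$, the event
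\[
E_t=\{I(t)\ge1,\ 1+\V(t)\le C_1I(t)\}
\]
has probability at least $\P(\zeta_N>t)/2$. If the drift of $\psi(\V)$ is at most $-c'$ on $E_t$, it follows that $\E[\zeta_N]\le2\E[\psi(\V(0))]/c'$.

For $\psi(v)=\log(1+v)$ we may take $c'=(1-R_N)/C_1$. As $\E[\V(0)]\le CN$, this gives the logarithmic bound.

Next define $\psi$ by $\psi(0)=0$ and $\psi'(v)=\log(1+N/(1+v)^2)$. Then $\psi\le C\sqrt N$, and
\[
|\psi''(v)|=\frac{2N}{(1+v)((1+v)^2+N)}
\]
is decreasing. We work on $E_t$ and distinguish two cases.

If $I>\sqrt N/(2\bar n)$, then by \eqref{eq:drift} the drift of $\psi(\V)$ is at most
\[
-\frac{\lambda_GI^2}{\bar nN}\log\Big(1+\frac N{C_1^2I^2}\Big)\le-c .
\]
If $I\le\sqrt N/(2\bar n)$, healthy households are infected at total rate at least $\lambda_GI/2$. With $\eta_0$ as in Lemma \ref{lem:order}, each such infection increases $\V$ by at least $\eta_0$ with probability at least $1/2$. These jumps contribute at most $-cI|\psi''(\V+\eta_0)|\le-c$ to the drift. This proves the bound $C\sqrt N$.
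\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(iii)]
Choose $\alpha>0$ with $S_{n,\alpha}\ge S_n(1+\delta/2)/(1+\delta)$ for all $n\le\bar n$, and let $W=\sum_HV_\alpha(x_H)$. By \eqref{eq:dynkin} and \eqref{eq:crude}, the drift of $W$ is at least $I(\delta/2-CI/N)$. For a small $\varepsilon>0$, this is at least $\delta I/4$ when $I\le\varepsilon N$.

The jumps of $W$ are bounded by $\bar n/\alpha$ and occur at rate at most $\Lambda I$. So, for a small $\vartheta>0$, the drift of $e^{-\vartheta W}$ is non-positive when $I\le\varepsilon N$. It is at most $CNe^{-\vartheta W}$ in every state.

Let $\ell\le\varepsilon N/4$ and $\eta=\varepsilon/(8\Lambda\bar n)$. As in Lemma \ref{lem:elem}(b), the number of infectives at time $s$ with remaining period at most $\eta$ is at most $\ell$ plus a Poisson variable of mean at most $\varepsilon N/8$. It is thus at most $\varepsilon N/2$, except on an event of probability at most $e^{-cN}$. Outside that event, $I(s)>\varepsilon N$ implies $W(s)\ge\eta e^{-\alpha\eta}\varepsilon N/2$. Therefore
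\[
\P(\zeta_N\le t)\le\E[e^{-\vartheta W(t)}]\le\E[e^{-\vartheta W(0)}]+CNt\,e^{-cN}.
\]
Finally $W(0)\ge\sum_{j\le\ell}(1-e^{-\alpha T_j})/\alpha$, where the $T_j$ are the initial periods. So $\E[e^{-\vartheta W(0)}]\le e^{-c\ell}$. Take $t=e^{c'N}$ with $c'>0$ small, and decrease $c$.
\end{proof}

\begin{remark}
The proof of (i) does not need uniform global mixing. Suppose that each infective of household $H$ contacts a uniformly chosen member of $H'$ at rate $c_{HH'}$. If the matrix $(c_{HH'}S_{n_{H'}})$ has spectral radius less than $1$, choose $\rho<1$ and weights $w_H>0$ with $\sum_{H'}c_{HH'}S_{n_{H'}}w_{H'}\le\rho w_H$. By Theorem \ref{thm:sign}, $\sum_Hw_HV(x_H)$ has drift at most $-(1-\rho)\sum_Hw_HX_H$. So, for every $F$ and every such network of households,
\[
\E\int_0^\infty\sum_Hw_HX_H(t)\,dt\le\frac1{1-\rho}\sum_Hw_H\E[V(x_H(0))].
\]
\end{remark}

\end{document}
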